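# Finite Bass–Serre decompositions of pro-p groups, and a finitely presented inaccessible pro-p group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatzidakis and Zalesskii proved that a finitely generated pro-$p$ group acting on a pro-$p$ tree is the fundamental group of a finite graph of stabilizers, provided it has finitely many maximal vertex stabilizers up to conjugacy. We show that this proviso holds whenever all limits of edge stabilizers are finitely generated. We also show that it can fail for finitely presented groups and finite edge stabilizers: for every prime $p$ there is a finitely presented pro-$p$ group that is not accessible.

## 1. Introduction

Finite graphs of pro-$p$ groups are always *proper*, meaning that the vertex groups embed in the fundamental group. Such a graph is *reduced* if the group of each edge that is not a loop is a proper subgroup of both adjacent vertex groups. A pro-$p$ group is *accessible* if the number of edges in its reduced decompositions with finite edge groups is bounded. We write $d(G)$ for the minimal number of generators of $G$.

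**Known results.** Let a finitely generated pro-$p$ group $G$ act on a pro-$p$ tree $T$. Wilton and Zalesskii [WZ] showed that $G$ is the fundamental group of a profinite, possibly infinite, graph of stabilizers. The graph can be taken finite in the following cases:

- there are finitely many maximal vertex stabilizers up to conjugacy (Chatzidakis–Zalesskii [CZ, Theorem 5.1]);
- the edge stabilizers are procyclic [CZ, Theorem 6.8];
- the edge stabilizers are finite of bounded order (by Wilkes's bound [W]);
- the action is acylindrical (Castellano–Zalesskii [CaZ]).

The case of finite vertex stabilizers is the subject of [CZ, Question 6.11], and is recorded as open in [Z, §2].

Wilkes [W] constructed finitely generated inaccessible pro-$p$ groups. Whether finitely presented pro-$p$ groups are accessible, as finitely presented abstract groups are by Dunwoody's theorem [D1], is stated as open in [CZ, §6] and [CaZ, §1].

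**New results.** We settle both questions. Call a closed subgroup $C\le G$ a *limit of edge stabilizers* if for every open normal $U\le G$ there is an edge $e$ with $CU=G_eU$.

**Theorem A.** *Let a finitely generated pro-$p$ group $G$ act on a pro-$p$ tree $T$, and suppose that every limit of edge stabilizers is finitely generated. Then there are finitely many maximal vertex stabilizers up to conjugacy. Moreover, $G$ is the fundamental group of a finite reduced graph of finitely generated pro-$p$ groups, whose vertex groups are maximal vertex stabilizers and whose edge groups are limits of edge stabilizers.*

**Corollary.**

1. *The conclusion of Theorem A holds if $\sup_e d(G_e)<\infty$.*
2. *A finitely generated pro-$p$ group acting on a pro-$p$ tree with finite vertex stabilizers is the fundamental group of a finite graph of finite $p$-groups. In particular, it is virtually free and accessible.*
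3. *The fundamental group of a finite graph of coherent pro-$p$ groups with edge groups of finite rank is coherent.*

Part 1 extends the finiteness in [CZ, Theorem 6.8] from one generator to any bounded number. Part 3 removes the acylindricity hypothesis from the coherence result of [CaZ].

**Theorem B.** *For every prime $p$ there is a finitely presented pro-$p$ group $G$ which, for every $n\ge1$, has a proper reduced decomposition*
$$G=S_0\amalg_{C_1}S_1\amalg_{C_2}\cdots\amalg_{C_{n-1}}S_{n-1}\amalg_{C_n}R_n$$
*with all $C_i$ finite. Thus $G$ is inaccessible. It acts on a pro-$p$ tree with finite edge stabilizers and infinitely many conjugacy classes of maximal vertex stabilizers.*

The shape of the example, a ray of groups with growing finite edge groups, comes from [D2] and [W]. The new point is to make all but finitely many relations redundant.

**Conventions.** We write $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$. The derived series is $X',X'',\dots,X^{(i)}$, and $\gamma_i$ denotes the lower central series. In $X\wr\Lambda=X^\Lambda\rtimes\Lambda$ we use $f^\mu(\lambda)=f(\lambda\mu^{-1})$. A *character* is a continuous homomorphism to $\mathbb F_p$, and cohomology has coefficients in $\mathbb F_p$.

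## 2. Proof of Theorem A

We use three standard facts about a pro-$p$ group acting on a pro-$p$ tree $T$ [RZ, §3]. Finite subgroups fix vertices. Nonempty fixed sets are subtrees. If $\widetilde U$ is generated by the vertex stabilizers of a subgroup $U$, then $\widetilde U\backslash T$ is a pro-$p$ tree.

We also use two consequences of the definition of a connected profinite graph.

- **(C1)** A nonempty closed subgraph containing every edge is the whole graph.
- **(C2)** A continuous map $f$ to a profinite space with $f(x)=f(d_0x)=f(d_1x)$ for all $x$ is constant.

Let $\Pi$ be the fundamental group of a finite graph of pro-$p$ groups, with standard tree $S$. Fix an edge $\varepsilon$ of $S$, with endpoints $s_0,s_1$. For a vertex $s$, take the unique chain in $\mathbb F_p[[E(S)]]$ with boundary $s-s_0$, and let $\sigma(s)$ be its projection to the summand $\mathbb F_p[[\Pi\varepsilon]]$. The map $\sigma$ is continuous, and it is constant on the vertices of any subtree with no edge in $\Pi\varepsilon$. It satisfies
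$$\sigma(s_0)=0,\qquad \sigma(s_1)=\pm\varepsilon,\qquad \sigma(gs)=\sigma(gs_0)+g\sigma(s).\tag{1}$$

**Lemma 2.1.** *Let $\Pi$ be the fundamental group of a finite reduced graph of finite $p$-groups. Suppose that $\Pi$ acts on a pro-$p$ tree $X$ and that an open normal subgroup $U$ acts freely. Then every edge group $C$ is the stabilizer of an edge of $X$.*

*Proof.* Suppose not, and let $C=\Pi_\varepsilon$. Since the graph is reduced, one of the following holds:

(a) both $\Pi_{s_0}$ and $\Pi_{s_1}$ properly contain $C$;

(b) both equal $C$, and $s_1=ts_0$ for some $t$, which then normalizes $C$.

A finite group $F\supsetneq C$ fixes no edge in $\Pi\varepsilon$. So $\sigma$ takes a single value $\sigma(F)$ on the vertices of $S^F$. This value is unchanged if $F$ is enlarged to a bigger finite group.

For $x\in X^C$ we have $\Pi_x\cap CU=C$. As $\Pi\setminus CU$ is compact, the set
$$\{(x,s)\in X^C\times V(S^C):\ \Pi_x\cap\Pi_s\ne C\}$$
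is closed. Its projection $X_+=\{x\in X^C:\Pi_x\neq C\}$ is a closed subgraph, and by assumption it contains every edge of $X^C$.

The subgraph $X_+$ is nonempty. This is clear in case (a). In case (b), either $X^C$ has an edge or it is a single vertex fixed by $t$. By (C1), $X_+=X^C$.

Put $f(x)=\sigma(\Pi_x)$ for $x\in X^C$. For $(x,s)$ in the closed set above we have $f(x)=\sigma(s)$. Thus $f$ has closed graph and is continuous. By (C2) it is constant.

In case (a), however, $f$ takes both values $0$ and $\pm\varepsilon$. In case (b), (1) gives $f(tx)=\pm\varepsilon+tf(x)$, so $f(tx)$ and $f(x)$ have different augmentations. Both are contradictions. ∎

*Proof of Theorem A.* Put $d=d(G)$. We use [CZ, Lemma 4.1], which gives a descending chain of open normal subgroups $U_n$ with trivial intersection, such that:

- $G=\varprojlim G_n$, where $G_n=G/\widetilde U_n=\Pi_1(\mathcal G_n,\Gamma_n)$ for a finite reduced graph of finite $p$-groups;
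- the projection $G_{n+1}\to G_n$ is induced by a morphism of graphs of groups, obtained by replacing the groups by their images and collapsing some edges.

Take maximal subtrees $D_n\subseteq\Gamma_n$ with $D_{n+1}$ the preimage of $D_n$, and regard $E(\Gamma_n)$ as a subset of $E(\Gamma_{n+1})$. Apply Lemma 2.1 to the action of $G_n$ on $\widetilde U_n\backslash T$. It shows that each $\mathcal G_n(e)$ is the image of an edge stabilizer of $T$. So $\mathcal G(e)=\varprojlim\mathcal G_n(e)$ is a limit of edge stabilizers.

We claim that $\bigcup_nE(\Gamma_n)$ is finite. Suppose it is infinite.

*Step 1: an infinite monotone sequence of edges.* Each edge outside $D_n$ gives a character of $G_n$. So does each vertex of valence one, by reducedness. These characters are independent, so there are at most $d$ such edges and at most $d$ such vertices.

Call a vertex *special* if its valence in $\Gamma_n$ is not two, or if it lies on an edge outside $D_n$. There are at most $6d$ special vertices, and they cut $D_n$ into at most $6d$ arcs.

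Two edges of $D_n$ that lie in one arc of $D_{n+1}$ also lie in one arc of $D_n$. Hence the equivalence relation "lying in the same arc for all large $n$" has at most $6d$ classes. Collapsing preserves the order along an arc. An infinite class therefore contains edges $e_1,e_2,\dots$ such that, for each $m$ and all large $n$, the edges $e_1,\dots,e_m$ lie in this order on one arc of $D_n$.

*Step 2: a strictly increasing chain.* Put $C_i=\mathcal G(e_i)$. For $m\ge2$, let $L_{m,n}\le G_n$ be generated by the vertex groups between $e_1$ and $e_m$, and put $L_m=\varprojlim_nL_{m,n}$. Then $C_1,C_m\le L_m\le L_{m+1}$.

To see that $L_m\ne L_{m+1}$, work in the standard tree of $G_n$ for large $n$. Let $\varepsilon$ be the standard lift of $e_m$, with $s_0$ on the side of $e_1$. By (1), the set $\{g:\sigma(gs_0)=0\}$ is a closed subgroup containing $L_{m,n}$. By reducedness, some $g\in L_{m+1,n}$ fixes $s_1$ but not $\varepsilon$. For this element, $\sigma(gs_0)=\pm(\varepsilon-g\varepsilon)\neq0$.

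*Step 3: the contradiction.* A character of $L_m$ vanishing on $C_1$ and $C_m$ extends to $G$. Indeed, it factors through some $L_{m,n}$, and we extend it by zero on the remaining vertex groups and on the stable letters.

Let $L$ be the closure of $\bigcup L_m$. In the compact space of closed subgroups of $G$, a subsequence of $(C_m)$ converges to some $C\le L$. Both $C_1$ and $C$ are limits of edge stabilizers, so they are finitely generated.

Suppose that $d+1$ independent characters of $L$ vanish on $C_1$ and $C$. For large $m$ in the subsequence, they vanish on $C_m$ and are independent on $L_m$. They then extend to $d+1$ independent characters of $G$, which is impossible. Hence
$$d(L)\le d+d(C_1)+d(C).$$
So the Frattini subgroup of $L$ is open, and $L=L_m$ for some $m$. This contradicts Step 2 and proves the claim.

Thus $\Gamma_n=\Gamma$ for large $n$. As in the proof of [CZ, Theorem 5.1], $G=\Pi_1(\mathcal G,\Gamma)$ with $\mathcal G=\varprojlim\mathcal G_n$, and this graph of groups is reduced.

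The groups $\mathcal G_n(v)$ are the maximal finite subgroups of $G_n$ up to conjugacy [CZ, §2]. Each fixes a vertex of $\widetilde U_n\backslash T$, and each vertex stabilizer of $T$ has finite image in $G_n$. By compactness, the $\mathcal G(v)$ are the maximal vertex stabilizers of $T$ up to conjugacy.

Finally, a character of $\mathcal G(v)$ vanishing on the incident edge groups extends to $G$. Hence $\mathcal G(v)$ is finitely generated. ∎

*Proof of the Corollary.* A limit of $k$-generated subgroups is $k$-generated, which gives part 1.

By compactness, every limit of edge stabilizers fixes a vertex of $T$. In part 2 all such limits are therefore finite, and Theorem A applies. Accessibility follows from [CZ, Proposition 6.10].

For part 3, apply part 1 to a finitely generated subgroup acting on the standard tree. The resulting vertex groups are finitely generated subgroups of coherent groups, and the edge groups are finitely generated. So the subgroup is finitely presented. ∎

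## 3. Elementary facts and an embedding theorem

We use the following facts repeatedly.

- **(F1)** If $X$ centralizes $[X,Z]$, then $X'$ centralizes $Z$. This is the three subgroups lemma.
- **(F2)** Let $\widetilde Q\to Q$ be a central extension, and let $\tilde f$ lift $f\in Q$. Then $x\mapsto[x,\tilde f]$ is a homomorphism from the preimage of $C_Q(f)$ to the kernel. In particular, $\tilde f$ commutes with every lift of an element of $C_Q(f)'$.
- **(F3)** A nilpotent group generated by finitely many elements of $p$-power order is a finite $p$-group.
- **(F4)** If $|X|$ divides $m$, then the constant functions lie in $(X\wr\mathbb Z/m)'$.

**Proposition 3.1.** *Every countable product $\prod_{k\ge1}M_k$ of finite $p$-groups embeds in a finitely presented pro-$p$ group.*

For odd $p$ this is known: the Nottingham group contains every countably based pro-$p$ group [Ca] and is finitely presented [E]. The following proof covers all primes. It uses congruence subgroups of Steinberg groups over graded algebras, a source of groups also used in [EJ].

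*Proof.* Consider the finitely presented ring
$$\mathbb A=\mathbb F_p\langle x_0,x_1,y_0,y_1,w\mid w\text{ central},\ y_ix_j=\delta_{ij}w\rangle,$$
graded by $\deg x_i=\deg y_i=1$ and $\deg w=2$. It acts on the free $\mathbb F_p[w]$-module on the finite binary words. Here $x_i$ prefixes the letter $i$, while $y_i$ deletes an initial $i$ and multiplies by $w$, killing all other words. So $w$ is not nilpotent.

Put $P_i=x_0^ix_1$, $Q_i=y_1y_0^i$ and $f_i=P_iQ_{i+1}$. Then $Q_jP_i=\delta_{ij}w^{i+1}$. It follows that $f_if_j=0$ unless $j=i+1$, and that the products $f_if_{i+1}\cdots f_j$ are linearly independent.

Hence the elements $1+f_i$, for $i$ in an interval of $m$ integers, generate the unitriangular group $UT_{m+1}(\mathbb F_p)$. Intervals separated by gaps give a direct product of such groups. Moreover,
$$e_{12}(P_i)\,e_{21}(Q_{i+1})\,e_{12}(-P_i)\,e_{21}(-Q_{i+1})=\operatorname{diag}(1+f_i,1,1,1).$$
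So the kernel of $E_4(\mathbb A)\to GL_4(\mathbb F_p)$ contains the restricted direct product of any sequence of finite $p$-groups.

Krstić and McCool [KM] proved that the Steinberg group $St_n$ of a finitely presented ring is finitely presented for $n\ge4$. Therefore
$$\Delta=\ker\big(St_5(\mathbb A)\to GL_5(\mathbb F_p)\big)$$
is finitely presented, and its pro-$p$ completion $R$ is a finitely presented pro-$p$ group. Truncating the grading shows that the image of $\Delta$ in $GL_5(\mathbb A)$ is residually a finite $p$-group.

The image of $St_4(\mathbb A)$ in $St_5(\mathbb A)$ is a central extension of $E_4(\mathbb A)$. Indeed, it normalizes the last-row and last-column subgroups, each of which injects into $GL_5(\mathbb A)$, and these generate $St_5(\mathbb A)$; see [M, proof of Theorem 5.1].

Let $M$ be a group of order $m$. We claim that any central extension of $M\wr\mathbb Z/m$ splits over the diagonal copy of $M'$. Let $\widetilde M$ be the preimage of the first coordinate, and let $\tau$ lift a generator of $\mathbb Z/m$. The transfer $x\mapsto x^m$ shows that $\widetilde M'$ has exponent dividing $m$. By (F2), the map $x\mapsto\prod_{i=0}^{m-1}x^{\tau^i}$ is a homomorphism on $\widetilde M'$. It kills the kernel of $\widetilde M'\to M'$, which proves the claim.

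By (F4), $M_1\times\dots\times M_n$ embeds in $M^{(n+1)}$ for some finite $p$-group $M$. Apply the claim for each $n$, using distinct direct factors in $E_4(\mathbb A)$. We obtain subgroups $F_n\cong M_1\times\dots\times M_n$ of $\Delta^{(n)}$, which commute pairwise by (F2). Their finite products inject into $GL_5(\mathbb A)$, hence into $R$. Every open subgroup of $R$ contains almost all $F_n$.

Choose $n_1<n_2<\cdots$ and open normal subgroups $O_k\le R$ such that $O_k$ meets $F_{n_1}\cdots F_{n_k}$ trivially and contains $F_n$ for all $n\ge n_{k+1}$. Then $\prod_kF_{n_k}$ embeds in $R$, and it contains $\prod_kM_k$. ∎

## 4. Construction of the group

The construction has one stage for each $n\ge0$. Stage $n$ begins with an element $c_n$ that commutes with a finite set of letters $A_n$. Substituting words for these letters will produce an element $c_{n+1}$ commuting with $A_{n+1}$. We omit the index $n$ when the stage is fixed.

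### 4.1. The group $H_n$

Choose a finite $p$-group $Y=\langle\alpha,\beta\rangle$ of class at least $n+2$. Choose a word $r$ in $\gamma_{n+2}$ of the free group of rank two such that $y=r(\alpha,\beta)$ has order $p$. In a copy $Y_i$ of $Y$, we denote the corresponding elements by $\alpha_i,\beta_i,y_i$.

For a finite $p$-group $\Lambda$ containing $Y_2$, put
$$\Omega(\Lambda)=Y\wr(\Lambda\times Y_1).$$
Let $Y_3$ consist of the functions that are constant on $\Lambda\times\{y_1\}$ and trivial elsewhere. The subgroup
$$P=\langle Y_1,Y_2,Y_3\rangle\cong(Y\wr Y_1)\times Y_2,$$
together with its subgroups $Y_i$, does not depend on $\Lambda$.

For a group $X$, put
$$J(X)=(\cdots(X\wr\mathbb Z/m_1)\cdots)\wr\mathbb Z/m_{2n+5},$$
and embed $X$ in $J(X)$ by constant functions. By (F4), we can fix powers $m_i$ of $p$ such that $P\le J(P)^{(2n+5)}$. Define $H=H_n=J(P)$.

### 4.2. The letters $A_n$

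Let $N_*$ be the normal closure of $c$ in the abstract free product $H*\langle c\mid c^p\rangle$. It is generated by the $c^h$ with $h\in H$. Let $\pi$ be the natural map from this free product to $H\wr\langle c\rangle$, and put
$$D=N_*'\cap\ker\pi,\qquad \widetilde N=N_*/[D,N_*].$$
The subgroup $D$ is $H$-invariant, and is normal of finite $p$-power index in $N_*$. So $D$ is finitely generated, and $\widetilde N$ is a finite $p$-group by (F3). Set
$$m=|\widetilde N|,\qquad q_n=pm,\qquad K=\big(\widetilde N'\cap\pi^{-1}(H^c)\big)'.$$

The groups $H$ and $H^c$ commute in the wreath product. So for $x\in\widetilde N'\cap\pi^{-1}(H^c)$ and $h\in H$, the element $[x,h]$ lies in $D/[D,N_*]$, which is central in $\widetilde N$. Hence **$H$ centralizes $K$**.

The normal subgroup $\pi(N_*)$ contains $[[c,h],h_1^c]=[h^{-1},h_1]^c$ for all $h,h_1\in H$, so it contains $(H')^c$. Consequently
$$\pi(K^{(2n+2)})\ge (H^{(2n+5)})^c\ge P^c.$$
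In particular, $|Y|$ divides $m$. For $i=1,2,3$, choose $\xi_i,\eta_i\in K^{(2n+2)}$ with $\pi(\xi_i)=\alpha_i^c$ and $\pi(\eta_i)=\beta_i^c$.

Represent the elements of $K$, and a finite generating set of $D$, by fixed products of commutators of words in the $c^h$. Define the words $k_i=r(\xi_i,\eta_i)$.

Let $Z$ be the largest group of class at most $n+1$ generated by elements $z_{n,1},\dots,z_{n,26}$ of order dividing $q_n$. It is finite by (F3). Represent its elements by fixed words. Put $Z_j=\gamma_{n+2-j}(Z)$, so that $Z_0=1$ and $Z_{n+1}=Z$.

Let $A_n$ be a finite set of letters indexing the following words $w_a$:

- **type (i):** the chosen generators of $D$;
- **type (ii), level $j$**, for $0\le j\le n$: all $[x,d]$ with $x\in K^{(2j)}$ and $d\in Z_{j+1}$.

Everything so far depends only on $n$, so all the sets $A_n$ are now defined.

### 4.3. The group $B_n$ and 26 words

Write $A_{n+1}=\{a_1,\dots,a_\delta\}$. Choose a finite cyclic $p$-group $Q$ with distinct elements $\omega_1,\dots,\omega_\delta$. Put
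$$\Lambda=\mathbb F_p\wr(Y_2\times Q),\qquad B=B_n=Y\wr\Lambda.$$
Fix four generators of $\Lambda$ and six generators of $B$. Let $e=y_2\in\Lambda$, and let $\bar\alpha,\bar\beta,\bar y\in B$ be the constant functions with values $\alpha,\beta,y$.

Let $V$ be the base group of $\Lambda$. Define $h_j\in Y^\Lambda\le B$ by
$$h_j(\tau v)=y^{\,v(1,\omega_j)}\qquad(\tau\in Y_2\times Q,\ v\in V).$$
Let $v_j\in V$ have value $-1$ at $(1,\omega_j)$ and $0$ elsewhere. Then, for all $i,j$,
$$h_i^{v_j}=\bar y^{\,\delta_{ij}}h_i,\qquad (h_i^e)^{v_j}=h_i^e.\tag{2}$$
The second identity holds because $ev_je^{-1}$ is supported at $(e^{-1},\omega_j)$.

Define the word
$$g=a_1^{\,h_1^{k_1}}\,a_2^{\,h_2^{k_1}}\cdots a_\delta^{\,h_\delta^{k_1}}.$$
Consider the following 13 pairs $(\xi,\eta)$, each with a partner $(\xi^*,\eta^*)$.

| $(\xi,\eta)$ | $(\xi^*,\eta^*)$ | number |
|---|---|---|
| $(\xi_1,\eta_1)$ | $(\xi_1^\lambda,\eta_1^\lambda)$, for $\lambda$ a chosen generator of $\Lambda$ | 4 |
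| $(\xi_2,\eta_2)$ | $(\alpha_2,\beta_2)$, taken in $B$ | 1 |
| $(\xi_2,\eta_2)$ | $(\xi_2^g,\eta_2^g)$ | 1 |
| $(\xi_3,\eta_3)$ | $(\bar\alpha^{k_1},\bar\beta^{k_1})$ | 1 |
| $(\xi_3,\eta_3)$ | $(\xi_3^b,\eta_3^b)$, for $b$ a chosen generator of $B$ | 6 |

Let $t_{n,1},\dots,t_{n,26}$ be the resulting words $\xi^{-1}\xi^*$ and $\eta^{-1}\eta^*$. From now on, the letter $c$ of stage $n$ is written $c_n$. Put $E_n=\prod_{j<n}(H_j\times B_j)$.

### 4.4. A model

**Lemma 4.1.** *There is a finitely presented pro-$p$ group $R$ containing pairwise commuting copies of the groups $H_n\times B_n$, which tend to $1$, and elements $\bar c_n\to1$ of order $p$, with the following properties.*

1. *The element $\bar c_n$ centralizes $E_n$ and does not normalize $H_n$.*
2. *Substitute $\bar c_n$ for $c_n$, and $1$ for all letters $a$ and $z$. Then every $w_a$ and every $t_{n,i}$ becomes $1$, and the word $k_3$ of stage $n$ becomes $\bar c_{n+1}$.*

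*Proof.* Embed $B$ in $\Omega(\Lambda)$ using functions supported on $\Lambda\times\{1\}$. Then $Y_1$ centralizes $\Lambda$, the group $Y_3$ centralizes $B$, and $(\bar\alpha^{y_1},\bar\beta^{y_1})=(\alpha_3,\beta_3)$.

Put $W_n=J(\Omega(\Lambda))\wr\langle c\rangle$. Embed $H=J(P)$ in the first coordinate, and embed $B$ by $b\mapsto b^c$. Words in $c$ and $H$ are evaluated in $W_n$ by $\pi$. When all $a$ and $z$ are trivial we have $g=1$, so all $w_a$ and $t_{n,i}$ vanish. The word $k_3$ takes the value $y_3^c$, and $W_n$ contains $\langle y_3^c\rangle\times H\times B$.

We build finite $p$-groups $M_0\le M_1\le\cdots$ with $\langle c_n\rangle\times E_n\le M_n$. Start with $M_0=\langle c_0\rangle$ of order $p$. Identifying $c$ with $c_n$, write
$$W_n\times E_n=L\rtimes(\langle c_n\rangle\times E_n),$$
where $L$ is the base group of $W_n$. Let $M_{n+1}$ be the twisted wreath product obtained by inducing this action on $L$ from $\langle c_n\rangle\times E_n$ to $M_n$. It contains both $M_n$ and $W_n\times E_n$, compatibly. Put $c_{n+1}=y_3^c$.

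In $\prod_kM_k$, embed $H_n\times B_n$ diagonally in the factors with $k>n$. Let $\bar c_n$ have coordinate $c_n$ for $k\ge n$ and $1$ for $k<n$. Property 1 is clear.

Property 2 for stage $n$ holds in the coordinates $k>n$ by the calculation in $W_n$. In the coordinates $k\le n$, the groups $H_n$ and $B_n$ are trivial. There all the words in question vanish, and so does $\bar c_{n+1}$.

Finally, embed $\prod_kM_k$ in a finitely presented pro-$p$ group by Proposition 3.1. ∎

### 4.5. The presentation

Let $X$ consist of all letters $c_n$, $z_{n,i}$ and $a\in A_n$, for $n\ge0$. Let $F(X)$ be the free pro-$p$ group on the set $X$ converging to $1$, and put $\mathcal F=R\amalg F(X)$. In $\mathcal F$ define
$$u_{n,i}=\lim_{k\to\infty}z_{k,i}\cdots z_{n+1,i}\,z_{n,i},\qquad\text{so that}\qquad u_{n,i}=u_{n+1,i}\,z_{n,i}.$$

Let $G=\mathcal F/\mathcal N$ be defined by the following relations, for all $n\geq0$, all $a,a'\in A_n$ and all $i,j$.

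- **(I)** $c_0^p=1$, $\ [c_0,A_0]=1$, $\ u_{0,i}=1$.
- **(D)** $a=w_a$, $\ z_{n,i}=t_{n,i}$, $\ c_{n+1}=k_3$ (the word of stage $n$).
- **(W1)** $a^{q_n}=z_{n,i}^{q_n}=1$, $\ [a,a']=1$.
- **(W2)** $[a,E_n]=[a,u_{n,i}]=1$.
- **(W3)** $[z_{n,i},E_nH_n]=[z_{n,i},u_{n+1,j}]=1$.

By Lemma 4.1 there is a retraction $\rho:G\to R$ that sends $c_n$ to $\bar c_n$ and kills all letters $a$ and $z$.

## 5. Consequences of the relations

Put $U_n=\langle u_{n,1},\dots,u_{n,26}\rangle\le G$. By (W3) at the stages $k\geq n$, the group $U_n$ centralizes $E_nH_n$.

**Lemma 5.1.** *The following hold in $G$ for every $n$.*

**(a)** *The group $U_n$ is finite of class at most $n$. We have $c_n^p=1$, and $c_n$ centralizes $A_n$, $U_n$ and $E_n$.*

**(b)** *The group $N=\langle c_n^h:h\in H_n\rangle$ is a quotient of $\widetilde N$ and centralizes $A_n$, $U_n$ and $E_n$. The $z_{n,i}$ generate a quotient of $Z$.*

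**(c)** *Keep the names $K$, $Z$, $Z_j$ for the images in $G$. Then $K^{(2j+1)}$ centralizes $Z_{j+1}$ for $0\le j\le n$. In particular, $K^{(2n+1)}$ centralizes $Z$ and $U_{n+1}$.*

*Proof.* For $n=0$, statement (a) follows from (I). We assume (a) for $n$, and prove (b) and (c) for $n$ and then (a) for $n+1$.

*Proof of (b).* The letters of type (i) generate the image of $D$. This image is $H$-invariant and centralized by $c_n$, so it is centralized by $N$. Thus $N$ is an $H$-equivariant quotient of $\widetilde N$, and $H$ centralizes $K$.

By (W3), $H$ then centralizes the letters of type (ii). Since $c_n$ does too, so does $N$. The groups $U_n$ and $E_n$ centralize $c_n$ and $H$, hence $N$.

Let $w$ be a word in $\gamma_{n+1}$ of the free group of rank 26. By (a) and (W3),
$$1=w(u_n)=w(u_{n+1})\,w(z_n).$$
So $w(z_n)=w(u_{n+1})^{-1}$ lies in both of the commuting groups $\langle z_{n,i}\rangle_i$ and $U_{n+1}$, and is central in both. Both groups therefore have class at most $n+1$. With (W1), this proves (b).

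Also $u_{n+1,i}^k=u_{n,i}^kz_{n,i}^{-k}$ for all $k$. So $U_{n+1}$ is finite by (F3).

*Proof of (c).* The group $[K^{(2j)},Z_{j+1}]$ is generated by letters of type (ii), so $K\le N$ centralizes it. Now apply (F1). For the last assertion, use $U_{n+1}\le\langle U_n,Z\rangle$.

*Proof of (a) for $n+1$.* For each pair in the table, (D) gives $\xi^*=\xi z$ and $\eta^*=\eta z'$ with $z,z'\in Z$. By (c), $\xi$ and $\eta$ centralize $Z$. Also $r(z,z')=1$, because $Z$ has class at most $n+1$. Therefore
$$r(\xi^*,\eta^*)=r(\xi,\eta)\,r(z,z')=r(\xi,\eta).$$
The five rows of the table give, in order,
$$[k_1,\Lambda]=1,\qquad k_2=e,\qquad [k_2,g]=1,\qquad k_3=\bar y^{k_1},\qquad [k_3,B]=1.\tag{3}$$

By (W2) at stage $n+1$, the letters $a_1,\dots,a_\delta$ of $A_{n+1}$ centralize $B$. So (3) yields
$$g=g^e=\prod_i a_i^{\,(h_i^e)^{k_1}}.$$
By (2), $v_j$ fixes the right-hand side. Hence $g^{v_j}=g$.

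Again by (2), conjugation by $v_j$ changes only the $j$-th factor in the definition of $g$. Cancelling the other factors gives
$$a_j^{\,\bar y^{k_1}h_j^{k_1}}=a_j^{\,h_j^{k_1}}.$$
Thus $c_{n+1}=k_3=\bar y^{k_1}$ commutes with every $a_j$. By (3), it has order dividing $p$ and centralizes $B_n$. It lies in $K^{(2n+1)}$, so it also centralizes $H_n$, $E_n$ and $U_{n+1}$. ∎

## 6. The group is finitely presented

**Lemma 6.1.** *Let $\mathcal N_1\le\mathcal N$ be a closed normal subgroup of $\mathcal F$ of index at most $p$ in $\mathcal N$. Then (W1)–(W3) hold in $\widetilde G=\mathcal F/\mathcal N_1$.*

*Proof.* The group $\widetilde G$ is a central extension of $G$ with kernel of order at most $p$. We fix a stage and use Lemma 5.1 throughout. All subgroups and centralizers below are taken in $G$.

*Orders.* Since $q_n=pm$, it suffices to show that $a^m=z_{n,i}^m=1$ in $G$. A letter of type (i) lies in $N$, whose order divides $m$. If $a=[x,d]$ has type (ii), then $x^d=xa$, where $x\in N$ commutes with $a$. So $a^m=1$.

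Similarly $\xi^*=\xi z$, where $\xi\in N$ commutes with $z$. Here $\xi^*$ is conjugate to $\xi$ or to an element of a copy of $Y$, so $z^m=1$. The same argument applies to the letters $z=\eta^{-1}\eta^*$.

*The relations $[a,a']=1$.* If $a'$ has type (i), then $a'\in N'\le C_G(a)'$, and (F2) applies. By symmetry we may now assume that $a$ has type (ii) and level $j$, and that $a'=[x',d']$ has type (ii) and level at most $j$.

The group $[K^{(2j)},Z_{j+1}]$ contains $a$. It is normalized by $d'\in Z_{j+1}$ and centralized by $N$. So $C_G(a)$ contains both $N$ and $N^{d'}$. Since $x'\in N'$, we get $a'=x'^{-1}x'^{\,d'}\in C_G(a)'$, and (F2) applies.

*The relations $[a,f]=1$ for $f\in E_n$.* The centralizer $C_G(f)$ contains $N$ and $Z$, so $a\in C_G(f)'$. Apply (F2).

*The relations $[a,u]=1$ for $u=u_{n,i}$.* For type (i), use $a\in N'\le C_G(u)'$. Now let $a=[x,d]$ have level $j$. In $G$ we have
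$$x^u=x,\qquad d^u=d^{z_{n,i}}=d_1d\quad\text{with } d_1\in Z_j.$$
Commutators in $\widetilde G$ do not depend on the choice of lifts. So in $\widetilde G$,
$$[x,d]^u=[x,d_1d]=[x,d]\,[x,d_1]^d.$$
If $j=0$, then $d_1=1$ in $G$. If $j\ge1$, then $x\in(K^{(2j-1)})'\le C_G(d_1)'$. In both cases $[x,d_1]=1$ in $\widetilde G$. Hence $u$ commutes with $[x,d]$, and so with $a$, which differs from it by a central element.

*The relations (W3).* Let $f\in E_nH_n$ or $f=u_{n+1,j}$. Then $C_G(f)$ contains $K^{(2n+1)}$, $B_n$ and $A_{n+1}$. So it contains $g$ and $k_1$, and every $\xi_i$ and $\eta_i$ lies in $C_G(f)'$.

The table now shows that $z_{n,i}\in b\,C_G(f)'$ for some $b\in B_n$. By (F2),
$$[z_{n,i},f]=[b,f]\quad\text{in }\widetilde G.$$
If $f\in E_nH_n$, the right-hand side is already trivial in $R$. This proves the first half of (W3) in $\widetilde G$, at every stage.

Passing to the limit, $u_{n+1,j}$ centralizes $E_{n+1}\ge B_n$ in $\widetilde G$. So $[b,f]=1$ also for $f=u_{n+1,j}$. ∎

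**Proposition 6.2.** *The pro-$p$ group $G$ is finitely presented.*

*Proof.* The relators (D) have the form $x^{-1}w_x$, one for each $x\in X\setminus\{c_0\}$. By construction, each $w_x$ lies in $R\,[\mathcal F,\mathcal F]$. So a character of $G$ vanishing on $R$ and $c_0$ is trivial, and $G$ is finitely generated.

It remains to show that $H^2(G)$ is finite; see [NSW, §3.9 and §4.1] for this criterion and for the cohomology of free products. We have the exact sequence
$$H^1(\mathcal F)\longrightarrow H^1(\mathcal N)^{\mathcal F}\longrightarrow H^2(G)\longrightarrow H^2(\mathcal F)=H^2(R).$$
Since $H^2(R)$ is finite, it suffices to show that the first map has finite cokernel.

Let $\varphi\in H^1(\mathcal N)^{\mathcal F}$. The relators $x^{-1}w_x$ tend to $1$, so $\varphi$ vanishes on almost all of them. Hence there is a character $\chi$ of $\mathcal F$, vanishing on $R$ and $c_0$, with
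$$\chi(x)=-\varphi(x^{-1}w_x)\qquad(x\in X\setminus\{c_0\}).$$
As $\chi(w_x)=0$, the character $\varphi-\chi|_{\mathcal N}$ vanishes on the relators (D). By Lemma 6.1, applied to its kernel, it also vanishes on the relators (W1)–(W3). It is therefore determined by its values on the finitely many relators (I). So the cokernel is finite. ∎

## 7. The splittings: end of the proof of Theorem B

Define closed subgroups of $G$ by
$$C_n=\langle c_n,A_n,U_n,E_n\rangle,$$
$$S_n=\langle C_n,\ z_{n,1},\dots,z_{n,26},\ H_n,\ B_n,\ A_{n+1}\rangle,$$
$$R_n=\langle R,\ S_k:k\ge n\rangle.$$
By (W1), (W2) and Section 5, $C_n$ is generated by four pairwise commuting finite groups. So $C_n$ is finite. By (D) and the identity $u_{n+1,i}=u_{n,i}z_{n,i}^{-1}$, we have $C_{n+1}\le S_n$.

**The decomposition.** Let
$$\Pi=S_0\amalg_{C_1}\cdots\amalg_{C_{n-1}}S_{n-1}\amalg_{C_n}R_n.$$
The inclusions induce a homomorphism $\Pi\to G$. We construct its inverse.

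Define $\mathcal F\to\Pi$ as follows. Send $R$ and the letters of stages $k\ge n$ to the corresponding elements of the factor $R_n$. Send the letters of stage $k<n$ to the corresponding elements of the factor $S_k$.

For $k<n$, each of the following is then sent to the corresponding element of $S_k$:

- the letters $c_{k+1}$ and $a\in A_{k+1}$, because they lie in $C_{k+1}$;
- the elements of $E_{k+1}$, because they lie in all of $C_{k+1},\dots,C_n$;
- the elements $u_{k+1,i}$ and $u_{k,i}$, by descending induction starting from $u_{n,i}\in C_n\le R_n$.

So every relator of stage $k<n$ is evaluated inside $S_k$, and the relators (I) are evaluated inside $S_0$. All remaining relators are evaluated inside $R_n$. These factors are subgroups of $G$, so all relators vanish.

We obtain a homomorphism $G\to\Pi$. It is inverse to $\Pi\to G$, as one checks on generators. The decomposition is proper because its vertex groups are subgroups of $G$.

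**Reducedness.** We have $\rho(C_k)=\langle\bar c_k\rangle E_k$, while $\rho(S_k)$ contains $\bar c_k$ and $H_k$.

By Lemma 4.1, $\rho(C_k)$ centralizes $\bar c_k$, but $H_k$ does not. Hence $C_k\ne S_k$, and so $C_k\neq R_k$. Likewise $\rho(C_{k+1})$ normalizes $H_k$, but $\bar c_k$ does not. Hence $C_{k+1}\ne S_k$.

So the decomposition is reduced for every $n$, and $G$ is inaccessible.

**The tree.** Let $T_n$ be the standard tree of the $n$-th decomposition. Collapsing the last orbit of edges gives equivariant morphisms $T_{n+1}\to T_n$. The inverse limit $T=\varprojlim T_n$ is a pro-$p$ tree. Its edge orbits are the $G/C_k$ for $k\ge1$, so its edge stabilizers are finite. Its vertex orbits are the $G/S_k$ and $G/\bigcap_nR_n$.

Let $n>k$. By reducedness, $S_k$ fixes no edge of $T_n$ incident to the vertex $1\cdot S_k$. The edges fixed by $S_k$, together with their endpoints, form a closed subgraph of the fixed subtree which omits that vertex. By (C1) this subgraph is empty.

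So $S_k$ fixes exactly one vertex of each such $T_n$, and hence exactly one vertex of $T$. These vertices lie in distinct orbits. The $S_k$ are therefore pairwise non-conjugate maximal vertex stabilizers. Together with Proposition 6.2, this proves Theorem B. ∎

## References

[Ca] R. Camina, *Subgroups of the Nottingham group*, J. Algebra 196 (1997), 101–113.

[CaZ] I. Castellano and P. Zalesskii, *A pro-p version of Sela's accessibility and Poincaré duality pro-p groups*, Groups Geom. Dyn. 18 (2024), 1349–1368.

[CZ] Z. Chatzidakis and P. Zalesskii, *Pro-p groups acting on trees with finitely many maximal vertex stabilizers up to conjugation*, Israel J. Math. 247 (2022); arXiv:2007.06867. Numbering follows the arXiv version.

[D1] M. J. Dunwoody, *The accessibility of finitely presented groups*, Invent. Math. 81 (1985), 449–457.

[D2] M. J. Dunwoody, *An inaccessible group*, in Geometric Group Theory, Vol. 1, LMS Lecture Note Series 181, 1993.

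[E] M. Ershov, *The Nottingham group is finitely presented*, J. London Math. Soc. 71 (2005), 362–378.

[EJ] M. Ershov and A. Jaikin-Zapirain, *Property (T) for noncommutative universal lattices*, Invent. Math. 179 (2010), 303–347.

[KM] S. Krstić and J. McCool, *Presenting $GL_n(k\langle T\rangle)$*, J. Pure Appl. Algebra 141 (1999), 175–183.

[M] J. Milnor, *Introduction to Algebraic K-Theory*, Annals of Mathematics Studies 72, 1971.

[NSW] J. Neukirch, A. Schmidt and K. Wingberg, *Cohomology of Number Fields*, 2nd ed., Springer, 2008.

[RZ] L. Ribes and P. Zalesskii, *Pro-p trees and applications*, in New Horizons in pro-p Groups, Birkhäuser, 2000.

[W] G. Wilkes, *On accessibility for pro-p groups*, J. Algebra 525 (2019), 1–18.

[WZ] H. Wilton and P. Zalesskii, *Pro-p subgroups of profinite completions of 3-manifold groups*, J. London Math. Soc. 96 (2017); arXiv:1612.00198.

[Z] P. Zalesskii, *JSJ decompositions of pro-p groups*, arXiv:2511.22626.
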